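\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{On Nash Equilibria in Total Cost Games with Positive and Negative Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study pure stationary Nash equilibria of games on finite digraphs in which each player minimizes the total cost of the play. The type of a directed cycle is the vector of the signs of its costs. For two players an equilibrium was known to exist when all cycles have type $(+,+)$. We determine all sets of types that guarantee an equilibrium, for any number of players. For two players there are exactly three maximal such sets, and for every set not contained in one of them deciding existence is NP-complete. In particular, it suffices that one of the two players has positive costs. Among two-person games without zero cycles, the subject of a question of Gurvich and Oudalov, an equilibrium can be missing only if all of the types $(+,+)$, $(+,-)$, $(-,+)$ occur.
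\newline
{\bf Keywords:} shortest path game, total effective cost, Nash equilibrium, Nash-solvability, pure stationary strategy, digraph, negative cycle.
\end{abstract}

\section{Introduction}

A \emph{total cost game} is played by $n$ players on a finite directed graph $G=(V,E)$. Each vertex is a position, which either belongs to a player or is a terminal. Each arc $e$ is a move, which costs player $i$ a real amount $r_i(e)$.

The players fix one move at each of their positions. These moves lead from the initial position $v_0$ either to a terminal or to a directed cycle, which is then repeated forever. In the first case a player pays the sum of his costs along the play. In the second case he pays $+\infty$, $-\infty$, or a finite amount, according as the cycle has positive, negative, or zero cost for him. We ask when there is a \emph{Nash equilibrium} (NE), that is, a choice of moves on which no player can improve alone. Throughout, strategies are pure and stationary.

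The total cost criterion is due to Thuijsman and Vrieze \cite{TV87,TV98}. Two-person zero-sum games always have a saddle point; see \cite{BEGM17}. In contrast, the two-person NE-free mean payoff game of Gurvich \cite{Gur88} can be turned into an NE-free total cost game in which every cycle has zero cost \cite{BEGM17}. Gurvich and Oudalov \cite{GO14} found a three-person NE-free game with positive costs. They asked whether a two-person game has a NE if (I) all local costs are positive, or if (II) no cycle has zero cost. The second question is raised in \cite{BEGM17} as well.

Question (I) was answered affirmatively by Boros, Elbassioni, Gurvich, and Vyalyi \cite{BEGV24}. Their theorem applies whenever every cycle is positive for both players. This condition cannot simply be dropped: Boros, Franciosa, Gurvich, and Vyalyi \cite{BFGV24} gave two NE-free two-person games, one with some negative costs and one with nonnegative costs and zero cycles. To our knowledge it has remained unknown which combinations of positive, zero, and negative cycles guarantee a NE.

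In this paper we settle this problem. The \emph{type} of a cycle is the vector in $\{-,0,+\}^n$ formed by the signs of its costs for the $n$ players. A \emph{$\Sigma$-game} is a game all of whose cycles have types in the set $\Sigma$. Let
\begin{align*}
S_0&=\{(+,-),\ (0,-),\ (-,+),\ (-,0)\},\\
S_1&=\{(+,+),\ (+,0),\ (+,-),\ (0,-)\},\\
S_2&=\{(+,+),\ (0,+),\ (-,+),\ (-,0)\}.
\end{align*}

\begin{theorem}\label{t-main}
Let $\Sigma\subseteq\{-,0,+\}^2$. If $\Sigma\setminus\{(-,-)\}$ is contained in one of $S_0,S_1,S_2$, then every two-person $\Sigma$-game has a NE. Otherwise some $\Sigma$-game with at most four non-terminal positions has no NE, and it is NP-complete to decide whether a $\Sigma$-game with rational costs has one.
\end{theorem}

For the games of question (II) this gives the following complete answer.

\begin{corollary}\label{c-II}
A two-person game without zero cycles has a NE if one of the types $(+,+)$, $(+,-)$, $(-,+)$ does not occur in it. If all three occur, there may be no NE.
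\end{corollary}

The existence part of Theorem \ref{t-main} rests on two results. The first extends the theorem of \cite{BEGV24}.

\begin{theorem}\label{t-one}
A two-person game has a NE if all cycles are positive for one of the players. The costs of the other player may be arbitrary.
\end{theorem}

The second is stated in terms of the \emph{value} of a player, the least cost that he can guarantee against a hostile opponent.

\begin{theorem}\label{t-values}
A two-person game in which no cycle is zero for either player has a NE, except possibly when one player has value $+\infty$ and the other has a finite value.
\end{theorem}

With more players only the trivial guarantee remains.

\begin{theorem}\label{t-many}
Let $n\ge 3$ and $\Sigma\subseteq\{-,0,+\}^n$. Every $n$-person $\Sigma$-game has a NE if and only if $\Sigma\subseteq\{(-,\dots,-)\}$.
\end{theorem}

Our main contribution is the existence theorems and the exact location of the boundary. The examples below are needed because they have prescribed cycle types. In view of \cite{BFGV24}, we claim no priority for the mere existence of NE-free games with negative or zero cycles.

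Section \ref{s2} fixes the notation. Section \ref{s3} contains a few simple lemmas, the examples, and the proof of Theorem \ref{t-many}. Theorems \ref{t-one}, \ref{t-values}, and \ref{t-main} are proved in Sections \ref{s4}, \ref{s5}, and \ref{s6}, respectively. Section \ref{s7} lists some open questions.

\section{Basic Concepts and Notation}\label{s2}

\noindent\textbf{Digraphs}:
The digraph $G=(V,E)$ may have loops and parallel arcs. Its vertex set is partitioned as $V=V_1\cup\dots\cup V_n\cup T$. Player $i$ controls $V_i$, and $T$ is the set of positions without moves. Terminals are sometimes modeled by loops of zero cost; we do not count these as cycles. Positions that are unreachable from $v_0$ are irrelevant, so we assume that the given game has none.

Paths and cycles are directed and simple, while walks may repeat positions. A path is \emph{terminal} if it ends in $T$. We write $P[x,y]$ for the part of a path $P$ from $x$ to $y$, and $r_i(W)$ for the sum of the costs $r_i(e)$ along a finite walk $W$.

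\medskip
\noindent\textbf{Strategies and plays}:
A \emph{strategy} of player $i$ selects one move at every position of $V_i$. A \emph{situation} consists of one strategy for each player. From any position it generates a \emph{play}, which is a terminal path or a \emph{lasso}, that is, a path followed by an endlessly repeated cycle. Plays start at $v_0$ unless stated otherwise.

A walk is \emph{consistent} with a strategy of player $i$ if it uses the selected moves at the positions of $V_i$. In a two-person game, the plays obtainable against a strategy are exactly the terminal paths and lassos consistent with it.

\medskip
\noindent\textbf{Effective costs and equilibria}:
The cost of a terminal play $P$ for player $i$ is $c_i(P)=r_i(P)$. The cost of a lasso $P=(e_1,e_2,\dots)$ is
\[
c_i(P)=\lim_{N\to\infty}\frac1N\sum_{k=1}^N\sum_{j=1}^k r_i(e_j).
\]
This equals $+\infty$ or $-\infty$ if the cycle is positive or negative for $i$. If the cycle is zero, the partial sums are eventually periodic, and $c_i(P)$ is their average over a period. A \emph{best response} of player $i$ is a strategy that minimizes $c_i$ when the other strategies are fixed. A situation is a NE if each of its strategies is a best response.

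For rational costs a best response can be found in polynomial time. Indeed, fix the other strategies and keep only the positions reachable from $v_0$. A negative cycle gives the cost $-\infty$. If there is none, let $d(v)$ be the distance from $v_0$ to $v$. The zero cycles are the cycles made of moves $e=(u,w)$ with $d(w)=d(u)+r_i(e)$. The cheapest lasso ending in such a cycle costs the average of $d$ over its positions. So it remains to compare a minimum mean cycle \cite{Kar78} with a shortest terminal path.

\medskip
\noindent\textbf{Values}:
We need the following standard facts on zero-sum games; compare \cite{BEGM17}.

\begin{lemma}\label{l-zero-sum}
Fix a player $i$ of a two-person game, and write $r=r_i$. There are a function $\phi:V\to\mathbb R\cup\{\pm\infty\}$ vanishing on $T$, a strategy $\sigma$ of player $i$, and a strategy $\tau$ of the opponent with the following properties.
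\begin{itemize}
\item[\rm(a)] Let $W$ be a finite walk from $u$ to $w$. If $W$ is consistent with $\sigma$, then $\phi(u)\ge r(W)+\phi(w)$. If $W$ is consistent with $\tau$, then $\phi(u)\le r(W)+\phi(w)$.
\item[\rm(b)] A play from $v$ costs player $i$ at most $\phi(v)$ if it is consistent with $\sigma$, and at least $\phi(v)$ if it is consistent with $\tau$.
\item[\rm(c)] Suppose that no cycle is zero for $i$. If a nonempty closed walk $W$ is consistent with $\sigma$ and has a position with $\phi<+\infty$, then $r(W)<0$.
\end{itemize}
\end{lemma}

\begin{proof}
For $0<\lambda<1$ let player $i$ minimize, and the opponent maximize, the discounted cost $\sum_k\lambda^{k-1}r(e_k)$. By \cite{Sha53} this game has values $\phi_\lambda$. The value $\phi_\lambda(u)$ is the minimum (for $u\in V_i$) or the maximum (for the opponent's positions) of $r(e)+\lambda\phi_\lambda(w)$ over the moves $e=(u,w)$. Moves attaining these extrema form strategies that are optimal from every position.

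Some pair $(\sigma,\tau)$ arises in this way for a sequence of values of $\lambda$ tending to $1$. The discounted cost of a fixed play tends to its total cost as $\lambda\to1$. Hence $\phi_\lambda(v)$ tends, along the sequence, to the total cost $\phi(v)$ of the play of $(\sigma,\tau)$ from $v$. Passing to the limit gives (b), and also (a) for single moves and therefore for walks.

In (c) we have $\phi<+\infty$ on all of $W$ by (a). The walk $W$ decomposes into cycles consistent with $\sigma$, and none of them is positive by (b).
\end{proof}

We call $\sigma$ the \emph{safe} strategy, $\tau$ the \emph{punishing} strategy, and $\phi$ the \emph{value function} of player $i$. His value is $\phi(v_0)$. By (b), $\phi$ is unique, and it does not increase when moves of the opponent are deleted.

\medskip
\noindent\textbf{Perturbation}:
Given a cost function $r$, let $r^\eps(e)=r(e)+\eps$ for every move $e$. We always take $\eps>0$ so small that the following hold.
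\begin{itemize}
\item[(P1)] Cycles with $r(C)<0$ remain negative. All other cycles become positive.
\item[(P2)] For any two paths, $r(P)<r(Q)$ implies $r^\eps(P)<r^\eps(Q)$.
\end{itemize}

\section{Simple Cases and Examples}\label{s3}

Let us begin with three cases in which a NE is immediate.

\begin{lemma}\label{l-easy}
A two-person game has a NE in each of the following cases.
\begin{itemize}
\item[\rm(i)] Some cycle has type $(-,-)$.
\item[\rm(ii)] Some strategy of a player, together with a best response to it, costs this player $-\infty$. This holds in particular if his value is $-\infty$.
\item[\rm(iii)] Both values are $+\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
In (i) both players follow a lasso ending in that cycle. In (ii) the two given strategies form a NE. In (iii) the two punishing strategies do.
\end{proof}

The next lemma is the key argument of \cite{BEGV24}. We include its proof, since we do not assume positive costs.

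\begin{lemma}\label{l-path}
Let $r,\phi,\sigma,\tau$ be as in Lemma \ref{l-zero-sum}. Let $P$ be a terminal path from $v$ that is consistent with $\sigma$, where $\phi(v)$ is finite. Let $\tau^P$ follow $P$ at the opponent's positions on $P$, and agree with $\tau$ elsewhere. Then $r(P')\ge r(P)$ for every terminal path $P'$ from $v$ consistent with $\tau^P$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-zero-sum}(a), $\phi$ is finite on $P$. The moves of $P'$ that are not in $P$ form subpaths consistent with $\tau$, whose ends lie on $P$ or in $T$. Hence $\phi$ is finite on $P'$, too.

For a move $e=(u,w)$ of either path set $\bar r(e)=r(e)+\phi(w)-\phi(u)$. Then $\bar r\le0$ on the moves of $P$, and $\bar r\ge0$ on the moves of $P'$ outside $P$. Since $P'$ repeats no move, $\bar r(P')\ge\bar r(P)$. On both paths the sum of $\bar r$ equals the sum of $r$ minus $\phi(v)$.
\end{proof}

A zero cycle of one player is harmless if it is negative for the other.

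\begin{lemma}\label{l-perturb}
Assume that $r_1(C)<0$ for every cycle $C$ with $r_2(C)=0$. If the game with costs $(r_1,r_2^\eps)$ has a NE, then so does the game with costs $(r_1,r_2)$.
\end{lemma}

\begin{proof}
Let $(\sigma_1,\sigma_2)$ be a NE for $(r_1,r_2^\eps)$, with play $P$. Let $P'$ be the play of a best response to $\sigma_1$ with respect to $r_2$. If $P'$ ends in a cycle with $r_2(C)=0$, then $c_1(P')=-\infty$, and Lemma \ref{l-easy}(ii) applies.

Otherwise, suppose that $c_2(P')<c_2(P)$. Then $P'$ is terminal or ends in an $r_2$-negative cycle, while $P$ does not end in an $r_2$-negative cycle. By (P1) and (P2), $P'$ is cheaper than $P$ for $r_2^\eps$ as well, a contradiction. Thus $(\sigma_1,\sigma_2)$ is a NE for $(r_1,r_2)$.
\end{proof}

Let us now turn to games without equilibria.

\begin{proposition}\label{p-examples}
For each of the following sets $\Sigma$ there is an NE-free two-person $\Sigma$-game with at most four non-terminal positions:
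\begin{itemize}
\item[\rm(E1)] $\{(+,+),x,y\}$, where $x\in\{(+,-),(0,-)\}$ and $y\in\{(-,+),(-,0)\}$;
\item[\rm(E2)] $\{(0,+),x\}$, where $x\in\{(+,0),(+,-),(0,-)\}$;
\item[\rm(E3)] $\{(0,0)\}$.
\end{itemize}
\end{proposition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[->,thick]
\node[rectangle,draw] (s) at (0,0) {$s$};
\node[circle,draw] (a) at (2.5,1) {$a$};
\node[circle,draw] (b) at (2.5,-1) {$b$};
\node (t) at (4.5,1) {$t$};
\draw (s) to (a);
\draw (s) to[bend left=15] (b);
\draw (b) to[bend left=15] (s);
\draw (a) to[bend left=20] (b);
\draw (b) to[bend left=20] (a);
\draw (a) to (t);
\end{tikzpicture}

\medskip
{\footnotesize\setlength{\arraycolsep}{3.5pt}
$\begin{array}{c|rrrrrr|c|rrrrrr}
 & sa&sb&ab&ba&bs&at& C_1,C_2,C_3 & P_1&P_2&L_1&L_2&L_3&L_4\\ \hline
A_1&-1&1&0&1&0&0& -,+,+ &-1&2&-\infty&+\infty&+\infty&+\infty\\
A_2&-1&0&0&1&0&-2& -,0,+ &-3&-1&-\infty&0&+\infty&+\infty\\
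A_3&0&13&12&-12&-12&5& 0,+,0 &5&6&4&+\infty&6&7\\
A_4&0&12&12&-12&-12&5& 0,0,0 &5&5&4&6&6&6\\ \hline
B_1&0&-1&1&2&0&0& +,-,+ &0&1&+\infty&-\infty&+\infty&+\infty\\
B_2&0&-1&0&2&0&0& 0,-,+ &0&1&0&-\infty&+\infty&+\infty\\
B_3&0&0&1&1&0&0& +,0,+ &0&1&+\infty&0&+\infty&+\infty
\end{array}$}
\caption{Player 2 controls the initial position $s$, and player 1 controls $a$ and $b$. Each row lists local costs, the resulting signs of the three cycles, and the costs of the six plays.}
\label{f-example}
\end{figure}

\begin{proof}
The digraph in Figure \ref{f-example} has the cycles $C_1=sabs$, $C_2=sbs$, and $C_3=aba$. Its plays are
\[
P_1=sat,\quad P_2=sbat,\quad L_1=(sab)^\infty,\quad L_2=(sb)^\infty,\quad L_3=s(ab)^\infty,\quad L_4=s(ba)^\infty.
\]
Let $r_1$ be any row $A_j$ and let $r_2$ be any row $B_k$.

Against the move $sa$, player 1 can obtain $P_1$, $L_1$, or $L_3$. The unique best of these is $L_1$, which requires the moves $ab$ and $bs$. Player 2 then improves by switching to $sb$, which yields $L_2$.

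Against $sb$, player 1 can obtain $P_2$, $L_2$, or $L_4$. The unique best of these is $P_2$, which requires $ba$ and $at$. Player 2 then improves by switching to $sa$, which yields $P_1$.

Thus there is no NE. The pairs $(A_j,B_k)$ with $j,k\in\{1,2\}$ give (E1). The pairs $(A_3,B_3)$, $(A_3,B_1)$, and $(A_4,B_1)$ give (E2).

The case (E3) is known \cite{Gur88,BEGM17}; here is a small instance. Player 1 moves from the initial position $u$ to $v$, either directly or through $x$. Player 2 moves from $v$ to $u$, either directly or through $y$. The positions $x$ and $y$ have one move each. Set $r_i(p,q)=\pi_i(q)-\pi_i(p)$, where $\pi_1$ and $\pi_2$ take the values $(0,0,1,6)$ and $(0,0,-6,-1)$ on $(u,v,x,y)$. All cycles are zero, and $c_i$ is the average of $\pi_i$ over the cycle of the play:
\[
\begin{array}{c|cc}
 & vu & vy\\ \hline
uv & (0,\,0) & (2,\,-1/3)\\
ux & (1/3,\,-2) & (7/4,\,-7/4)
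\end{array}
\]
Player 2 improves in the diagonal cells, and player 1 in the other two.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{t-many}}]
If all cycles have type $(-,\dots,-)$, then either the players can follow a lasso that costs each of them $-\infty$, or $G$ is acyclic and backward induction gives a NE.

For every other type we need an NE-free game all of whose cycles have that type. For $(+,\dots,+)$ we use the NE-free three-person game with positive local costs from \cite{GO14}. Any further players control no positions and pay $1$ for each move.

In every remaining type $(\theta_1,\dots,\theta_n)$, viewed as a vector in $\{-1,0,1\}^n$, we can number the players so that $\theta_2\ge0\ge\theta_3$. Let players $1,2,3$ control the positions $s,a,b$, respectively, where $s$ is initial. The moves are $sa,sb,ab,ba,at,bt$, and $t$ is a terminal. The only cycle is $aba$, on which players 2 and 3 behave as in the example of \cite{BGMOV18}. Set $r_i(ab)=\theta_i$ for all $i$, and
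\[
r_1(sa)=1,\quad r_1(bt)=2,\quad r_2(at)=-1,\quad r_2(bt)=-3,\quad r_3(at)=3,\quad r_3(bt)=2.
\]
All other costs are $0$. A lasso costs player 2 at least $0$ and player 3 at most $0$. Hence player 2 improves by $at$ whenever $ab$ and $ba$ are chosen, and player 3 improves by $ba$ whenever $ab$ and $bt$ are chosen. In the other four situations $at$ is chosen, and they form a cycle of improvements by players $2$, $1$, $3$, $1$ as follows:
\begin{itemize}
\item in $(sa,at,bt)$ player 2 switches to $ab$ and pays $\theta_2-3<-1$;
\item in $(sa,at,ba)$ player 1 switches to $sb$ and pays $0<1$;
\item in $(sb,at,ba)$ player 3 switches to $bt$ and pays $2<3$;
\item in $(sb,at,bt)$ player 1 switches to $sa$ and pays $1<2$.
\end{itemize}
The first of these switches leads to a situation already treated above. So none of the eight situations is a NE.
\end{proof}

\section{Games with One Positive Player}\label{s4}

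In this section all cycles are positive for player 2. We use two devices from the work of Boros, Gurvich, and Makino \cite{BGM25} on games with terminal payoffs. One is to discard moves until backward induction applies. The other is to switch off terminating moves outside the play, so that a discarded move can only lead to a cycle.

Let $\phi$ and $\sigma_2$ be the value function and the safe strategy of player 2, and let $\tau_1$ be the punishing strategy of player 1. No play costs player 2 $-\infty$, so $\phi>-\infty$. Define
\[
F=\{v\in V\mid \phi(v)<+\infty\},\qquad R=V\setminus F.
\]
Then $T\subseteq F$, and Lemma \ref{l-zero-sum}(a) yields two properties.
\begin{itemize}
\item[(F)] From $F$, all moves of player 1 and all moves of $\sigma_2$ lead to $F$.
\item[(R)] From $R$, all moves of player 2 and all moves of $\tau_1$ lead to $R$.
\end{itemize}

Let $D$ be the digraph on $F$ formed by the moves named in (F). It is acyclic, since a cycle in it would have $r_2(C)\le0$ by Lemma \ref{l-zero-sum}(a). Backward induction gives, for every $b\in F$, an $r_1$-shortest terminal path $Q_b$ from $b$ in $D$. Let $\tau_1^b$ be the strategy of player 1 that follows $Q_b$ on $Q_b$ and agrees with $\tau_1$ elsewhere. By Lemma \ref{l-path},
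\begin{equation}\label{e-tail}
r_2(Q)\ge r_2(Q_b)\quad\text{for every terminal path $Q$ from $b$ consistent with $\tau_1^b$.}
\end{equation}

\begin{lemma}\label{l-F}
If $v_0\in F$, then $(\tau_1^{v_0},\sigma_2)$ is a NE.
\end{lemma}

\begin{proof}
The play is $Q_{v_0}$. Player 1 can obtain only terminal paths of $D$. Player 2 cannot gain by a terminal play because of \eqref{e-tail}, and a lasso costs him $+\infty$.
\end{proof}

Call a strategy of player 2 \emph{normal} if it agrees with $\sigma_2$ on $F$. A play that is consistent with a normal strategy and enters $F$ stays in $D$, and hence it is terminal.

\begin{lemma}\label{l-lasso}
If some best response to a normal strategy yields a lasso, then the game has a NE.
\end{lemma}

\begin{proof}
The lasso lies in $R$. Replace the moves of player 1 outside the lasso by those of $\tau_1$. The play does not change, so the new strategy is still a best response. By (R), every play consistent with it stays in $R$ and costs player 2 $+\infty$.
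\end{proof}

We may therefore assume from now on that $v_0\in R$ and that
\begin{itemize}
\item[($*$)] every best response to a normal strategy yields a terminal play.
\end{itemize}

Let $U$ be the set of positions reachable from $v_0$ without leaving $R$. Every move out of $U$ belongs to player 1 and ends in $F$. We define a digraph $H$ on $U\cup\{t\}$, where $t$ is a new terminal, together with a cost function $\rho$. The moves within $U$ are kept, with $\rho=r_1$. Each move $e=(a,b)$ from $U$ to $F$ is replaced by a move $(a,t)$ of cost $r_1(e)+r_1(Q_b)$.

Apply Lemma \ref{l-zero-sum} to $H$, to player 1, and to the cost $\rho^\eps$. Denote the value function by $\psi$, the safe strategy of player 1 by $\alpha$, and the punishing strategy of player 2 by $\gamma$.

\begin{lemma}\label{l-H}
The value $\psi(v_0)$ is finite, and every play of $H$ consistent with $\alpha$ is terminal.
\end{lemma}

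\begin{proof}
Suppose that $H$ has a $\rho$-negative cycle. Then some lasso within $U$ costs player 1 $-\infty$, and a normal strategy that follows this lasso violates ($*$). So there is no such cycle, and all cycles of $H$ are $\rho^\eps$-positive. In particular, $\psi(v_0)>-\infty$.

Extend $\gamma$ to a normal strategy. By ($*$) some terminal play is consistent with it, so player 1 can reach $t$ against $\gamma$. Hence $\psi(v_0)<+\infty$. Both claims now follow from Lemma \ref{l-zero-sum}(b).
\end{proof}

Call $a\in U\cap V_1$ an \emph{exit} if $\alpha$ moves from $a$ to $t$. Define $\beta$ on $U\cap V_1$ to agree with $\tau_1$ at the exits and with $\alpha$ elsewhere. All moves of $\beta$ stay in $U$. Let $K$ be the digraph on $U$ formed by the moves of $\beta$ and all moves of player 2.

By Lemma \ref{l-H}, some exit is reachable from $v_0$ in $K$. Take an $r_2$-shortest path in $K$ from $v_0$ to an exit. Cut it at its first exit $a$, and call the resulting path $X$. As all cycles are $r_2$-positive,
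\begin{equation}\label{e-head}
X\text{ is an $r_2$-shortest path from $v_0$ to $a$ in $K$.}
\end{equation}
The path $X$ followed by the move of $\alpha$ at $a$ is a terminal path $Y$ of $H$, consistent with $\alpha$. Let $e=(a,b)$ be the move of $G$ from which the last move of $Y$ was obtained, and let $P=X\,e\,Q_b$. Then $r_1(P)=\rho(Y)$.

We define a situation $(\xi_1,\xi_2)$ in which both players follow $P$ on $P$. Outside $P$, player 1 uses $\beta$ on $U$ and $\tau_1$ elsewhere, while player 2 uses $\gamma$ on $U$ and $\sigma_2$ elsewhere. Note that $\xi_2$ is normal.

\begin{lemma}\label{l-xi}
The situation $(\xi_1,\xi_2)$ is a NE.
\end{lemma}

\begin{proof}
Let $P'$ be the play of a best response to $\xi_2$. It is terminal by ($*$). So it consists of a path in $U$, a move to some $b'\in F$, and a path in $D$ of $r_1$-cost at least $r_1(Q_{b'})$. The first two parts correspond to a terminal path $Y'$ of $H$ with $\rho(Y')\le r_1(P')$. This path is consistent with the strategy of player 2 that follows $Y$ on $Y$ and agrees with $\gamma$ elsewhere. Lemma \ref{l-path} gives $\rho^\eps(Y')\ge\rho^\eps(Y)$, and then (P2) gives $\rho(Y')\ge\rho(Y)$. Thus $r_1(P')\ge r_1(P)$, and player 1 cannot improve.

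For player 2 it suffices to consider a terminal play $P'$ consistent with $\xi_1$. By (R) and the definition of $\xi_1$, the only available move from $R$ to $F$ is $e$. Hence $P'=X'\,e\,Q'$, where $X'$ is a path from $v_0$ to $a$ in $K$. The path $Q'$ does not return to $R$, because it could leave $R$ only by using $e$ again. Therefore $Q'$ is consistent with $\tau_1^b$. Now \eqref{e-head} and \eqref{e-tail} give $r_2(P')\ge r_2(P)$.
\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{t-one}}]
By symmetry, let player 2 be the one whose cycles are positive. One of Lemmas \ref{l-F}, \ref{l-lasso}, and \ref{l-xi} provides a NE.
\end{proof}

\begin{remark}\rm
For rational costs this NE can be found in polynomial time. The proof uses ($*$) for only three strategies: one that follows a negative cycle, an extension of $\gamma$, and $\xi_2$. Each is tested by computing a best response. The two zero-sum games have only positive cycles. A potential transformation \cite{Gal58} makes their local costs positive, after which they are solved by the Dijkstra-type algorithm of \cite{KBB08}.
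\end{remark}

\section{Games with Finite Values}\label{s5}

In this section no cycle is zero for either player, no cycle has type $(-,-)$, and both values are finite. We build the play of a NE one move at a time, and we recompute the values after each move.

Let $X$ be a path from $v_0$. For $i\in\{1,2\}$, obtain $G_i(X)$ from $G$ as follows: for each move $(u,w)$ of $X$ that is made by the opponent of $i$, delete all other moves from $u$. Let $\phi_i^X$ be the value function of player $i$ in $G_i(X)$. We call $X$ \emph{$i$-tight} if $\phi_i^X$ is finite on $X$ and
\[
\phi_i^X(u)=r_i(e)+\phi_i^X(w)\quad\text{for every move $e=(u,w)$ of $X$.}
\]
We call $X$ \emph{tight} if it is both $1$-tight and $2$-tight. The path consisting of $v_0$ alone is tight.

\begin{lemma}\label{l-tight}
A tight terminal path is the play of a NE.
\end{lemma}

\begin{proof}
Let $X$ be such a path. For $i=1,2$ let the opponent of $i$ use his punishing strategy in $G_i(X)$. Both strategies follow $X$, so the play is $X$. Any play that player $i$ can obtain costs him at least $\phi_i^X(v_0)=r_i(X)$.
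\end{proof}

Let $X$ be a tight path that ends at a non-terminal position $u$, say $u\in V_1$. Write $\chi=\phi_1^X$, and let $\sigma_1$ be the safe strategy of player 1 in $G_1(X)$. Let $e=(u,w)$ be its move at $u$, and let $Y=Xe$.

\begin{lemma}\label{l-mover}
The walk $Y$ is a $1$-tight path.
\end{lemma}

\begin{proof}
Both inequalities of Lemma \ref{l-zero-sum}(a) apply to $e$, so $\chi(u)=r_1(e)+\chi(w)$. If $w$ were on $X$, then $e$ and $X[w,u]$ would form a cycle of zero $r_1$-cost. Thus $Y$ is a path. It is $1$-tight because $G_1(Y)=G_1(X)$.
\end{proof}

It remains to treat player 2. The digraph $G_2(Y)$ arises from $G_2(X)$ by deleting the moves from $u$ other than $e$. Put $f=\phi_2^X$ and $g=\phi_2^Y$, so that $g\le f$. Let $\tau$ be the punishing strategy of player 1 in $G_2(X)$, and let $\sigma_2$ be the safe strategy of player 2 in $G_2(Y)$.

For a position $x$ on $X$, let $W_x$ be the walk from $x$ that follows $\tau$ and $\sigma_2$ and is stopped as soon as it is at $u$. All its moves belong to both $G_2(X)$ and $G_2(Y)$. Lemma \ref{l-zero-sum} gives three facts.
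\begin{itemize}
\item[(A)] If $W_x$ never reaches $u$, then it is a play from $x$, and $f(x)\le c_2(W_x)\le g(x)$. Hence $g(x)=f(x)$.
\item[(B)] If $W_x$ reaches $u$, then $r_2(W_x)\ge f(x)-f(u)=r_2(X[x,u])$ and $g(x)\ge r_2(W_x)+g(u)$.
\item[(C)] In both cases $g(x)\le r_2(X[x,u])+g(u)$, since $X$ is consistent with every strategy of player 1 in $G_2(Y)$.
\end{itemize}

\begin{lemma}\label{l-finite}
The value $g(u)$ is finite.
\end{lemma}

\begin{proof}
We have $g(u)\le f(u)<+\infty$. Suppose that $g(u)=-\infty$. Then $g=-\infty$ on $X$ by (C). Since $f$ is finite on $X$, case (A) is impossible, and (B) holds for every $x$ on $X$.

Let $Z$ be the walk that leaves $u$ by $e$, follows $\sigma_1$ and $\sigma_2$, and is stopped when it returns to $X$. Every move of $Z$ after the first starts outside $X$. So $Z$ lies in both $G_1(X)$ and $G_2(Y)$.

If $Z$ never returns to $X$, then it is a play from $u$ with $c_2(Z)\le g(u)=-\infty$ and $c_1(Z)\le\chi(u)<+\infty$. As there are no zero cycles, it ends in a cycle of type $(-,-)$, which is excluded.

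Hence $Z$ returns to $X$ at some position $x$, and $Z$ together with $X[x,u]$ forms a cycle $C$. Since $Z$ is consistent with $\sigma_1$ and $X$ is $1$-tight,
\[
r_1(Z)\le\chi(u)-\chi(x)=-r_1(X[x,u]).
\]
Thus $r_1(C)\le0$, and therefore $r_1(C)<0$. On the other hand, $ZW_x$ is a closed walk in $G_2(Y)$ that is consistent with $\sigma_2$. By (B) and Lemma \ref{l-zero-sum}(c),
\[
r_2(C)\le r_2(Z)+r_2(W_x)<0.
\]
So $C$ has type $(-,-)$, again a contradiction.
\end{proof}

\begin{lemma}\label{l-other}
The path $Y$ is $2$-tight.
\end{lemma}

\begin{proof}
Let $\Delta=f(u)-g(u)$. It is nonnegative, and it is finite by Lemma \ref{l-finite}. For $x$ on $X$, (C) gives $g(x)\le f(x)-\Delta$, while each of (A) and (B) gives $g(x)\ge f(x)-\Delta$. Hence $g=f-\Delta$ on $X$, and the required equalities hold for the moves of $X$. Finally, $g(u)=r_2(e)+g(w)$, because $e$ is the only move from $u$ in $G_2(Y)$.
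\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{t-values}}]
By Lemma \ref{l-easy} we may assume that no cycle has type $(-,-)$ and that both values are finite. By Lemmas \ref{l-mover} and \ref{l-other}, and their symmetric versions for $u\in V_2$, every non-terminal tight path extends to a longer tight path. Thus a longest tight path is terminal, and Lemma \ref{l-tight} applies.
\end{proof}

\begin{remark}\rm
The exceptional case of Theorem \ref{t-values} does occur. The NE-free game $(A_1,B_1)$ in Figure \ref{f-example} has the values $2$ and $+\infty$. Zero cycles cannot be allowed either, since both values are finite in example (E3).
\end{remark}

\section{The Two-Person Dichotomy}\label{s6}

\begin{lemma}\label{l-good}
For $j=0,1,2$, every $S_j$-game has a NE.
\end{lemma}

\begin{proof}
In an $S_2$-game, every cycle that is zero for player 2 is negative for player 1, and all cycles are $r_2^\eps$-positive. So a NE exists by Theorem \ref{t-one} and Lemma \ref{l-perturb}. The case of $S_1$ is symmetric.

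For an $S_0$-game we use Lemma \ref{l-perturb} twice, first for $r_2$ and then, with the players interchanged, for $r_1$. This reduces the claim to games with only the types $(+,-)$ and $(-,+)$. Suppose that one player of such a game has value $+\infty$. Then the punishing strategy of his opponent forces a cycle that is positive for him, and hence negative for the opponent. So Lemma \ref{l-easy}(ii) applies. If neither value is $+\infty$, Theorem \ref{t-values} applies.
\end{proof}

\begin{lemma}\label{l-bad}
If $\Sigma\setminus\{(-,-)\}$ is contained in none of $S_0,S_1,S_2$, then, up to interchanging the players, $\Sigma$ contains one of the sets in Proposition \ref{p-examples}.
\end{lemma}

\begin{proof}
If $(0,0)\in\Sigma$, we have (E3). Otherwise, comparison with $S_2$, $S_1$, and $S_0$ shows that $\Sigma$ meets each of the sets
\[
\{(+,0),(+,-),(0,-)\},\quad \{(0,+),(-,+),(-,0)\},\quad \{(+,+),(0,+),(+,0)\}.
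\]
If $(0,+)\in\Sigma$ we obtain (E2), and if $(+,0)\in\Sigma$ we obtain its mirror image. If neither type is in $\Sigma$, we obtain (E1).
\end{proof}

\begin{lemma}\label{l-hard}
If there is an NE-free $\Sigma$-game $\Gamma_0$ with rational costs, then it is NP-hard to decide whether a $\Sigma$-game has a NE.
\end{lemma}

\begin{proof}
By Lemma \ref{l-easy} some player, say player 1, has a finite value $\kappa$ in $\Gamma_0$. We reduce from \textsc{Partition} \cite{Kar72}: given positive integers $m_1,\dots,m_k$ with sum $2M$, is there a subfamily with sum $M$?

Let $s$ be the initial position of $\Gamma_0$. We add positions $z_1,u_1,\dots,u_k$ of player 1, positions $z_2,x_1,y_1,\dots,x_k,y_k$ of player 2, and terminals $u_{k+1}$ and $t$. The new initial position is $z_1$. With $L=M+1$, the new moves and their costs $(r_1,r_2)$ are
\[
\begin{array}{llll}
z_1\to s: & (M-\kappa,\,0),\qquad & z_1\to z_2: & (0,0),\\
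z_2\to t: & (L,M), & z_2\to u_1: & (0,0),\\
u_j\to x_j: & (m_j,0), & u_j\to y_j: & (0,m_j),\\
x_j,y_j\to t: & (L,L), & x_j,y_j\to u_{j+1}: & (0,0).
\end{array}
\]
No cycle is added, so this is a $\Sigma$-game.

Let $P$ be the play of a NE. It does not enter $\Gamma_0$, as otherwise the NE would induce one in $\Gamma_0$. Player 1 can secure $M$ by moving to $s$, so $c_1(P)\le M$. Hence $P$ avoids $t$ and runs through $z_2$ to $u_{k+1}$. Player 2 can secure $M$ at $z_2$, so $c_2(P)\le M$. Since $c_1(P)+c_2(P)=2M$, the numbers $m_j$ with $x_j$ on $P$ sum to $M$.

Conversely, a subfamily with sum $M$ defines a path $P$ from $z_1$ to $u_{k+1}$ that costs each player $M$. Let both players follow $P$. Let player 2 move to $t$ from each $x_j$ and $y_j$ outside $P$, and use his punishing strategy in $\Gamma_0$. Choose the remaining moves arbitrarily. Any deviation that changes the play costs the deviating player at least $M$, so this is a NE.
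\end{proof}

\begin{proof}[\rm\textbf{Proof of Theorem \ref{t-main}}]
The first claim follows from Lemmas \ref{l-easy}(i) and \ref{l-good}. The NE-free games come from Lemma \ref{l-bad} and Proposition \ref{p-examples}, and NP-hardness from Lemma \ref{l-hard}. The problem is in NP because best responses can be computed in polynomial time.
\end{proof}

Corollary \ref{c-II} follows by restricting $S_0$, $S_1$, and $S_2$ to the types without zeros.

\section{Discussion}\label{s7}

Other conventions for the cost of a lasso with a zero cycle are in use. Our existence proofs need only that this cost is finite, so they remain valid for any such convention. Some of the examples do depend on the averaging.

\smallskip

Games in which every player controls a single position have a NE when the costs are positive \cite{BG03}, and also when the payoff depends only on the terminal, with one common outcome for all lassos \cite{BGM25}. The three-position game in the proof of Theorem \ref{t-many} shows that neither result extends to arbitrary total costs, even if the digraph has only one cycle.

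\smallskip

The proof of Theorem \ref{t-values} solves $O(|V|)$ zero-sum games. Some work of this kind is unavoidable. A zero-sum game without terminals and zero cycles is an $S_0$-game, and any NE of it reveals the sign of its mean payoff value.

\smallskip

The reduction in Lemma \ref{l-hard} uses large numbers. We do not know whether the problem remains NP-complete for every set $\Sigma$ in the second part of Theorem \ref{t-main} when the costs are written in unary. It would also be interesting to know whether Theorems \ref{t-one} and \ref{t-values} extend to the interdiction games of \cite{BEGV24}.

\end{document}
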